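\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetArgSty{textnormal}
\SetKw{Break}{break}
\hideLIPIcs
\nolinenumbers

\title{A Simple Construction for Resilient Level Ancestor, Bottleneck, and Lowest Common Ancestor Queries}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Construction for Resilient Queries in Dynamic Trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Data structures design and analysis}
\keywords{Faulty-RAM, resilient data structures, level ancestors, dynamic trees}

\newcommand{\LA}{\ensuremath{\mathtt{LA}}\xspace}
\newcommand{\LCA}{\ensuremath{\mathtt{LCA}}\xspace}
\newcommand{\BVQ}{\ensuremath{\mathtt{BVQ}}\xspace}
\newcommand{\AddLeaf}{\ensuremath{\mathtt{AddLeaf}}\xspace}
\newcommand{\climb}{\ensuremath{\mathtt{climb}}}
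\newcommand{\flag}{\ensuremath{\mathrm{flag}}}
\newcommand{\lab}{\ensuremath{\mathrm{label}}}

\begin{document}
\maketitle

\begin{abstract}
Gual\`a, Leucci, and Ziccardi [ISAAC'21] proved that a tree growing by leaf insertions can be stored in linear space on a Faulty-RAM with up to $\delta$ corruptions, so that insertions and resilient level ancestor queries take $O(\delta)$ worst-case time. We give a simpler proof. Their self-repairing vertex coloring is replaced by depth counters that are never repaired, and the analysis reduces to one short structural lemma and a counting argument. The same lemma gives their results for weighted level ancestor, bottleneck, and lowest common ancestor queries.
\end{abstract}

\section{Introduction}

One wrong pointer in memory can cut a data structure off from most of its contents. The \emph{Faulty-RAM} model of Finocchi and Italiano~\cite{FI04} captures this danger by letting an adversary overwrite up to $\delta$ words during a computation. Keeping $2\delta+1$ copies of every word defeats the adversary, but multiplies the space by $\Theta(\delta)$. A \emph{resilient} data structure avoids this cost and gives a weaker guarantee: it must answer correctly those queries that concern undamaged data.

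We consider a rooted tree $T$ that starts as a single vertex and grows through the operation $\AddLeaf(u)$, which gives $u$ a new child. The queries are the following.
\begin{description}
\item[(Weighted) Level Ancestor Queries:] $\LA(v,k)$ asks for the \emph{$k$-parent} of $v$, that is, the ancestor $k$ edges above $v$. In the weighted variant, vertices have polylogarithmic positive integer weights, and the answer is the deepest ancestor $u$ of $v$ such that the path from $v$ to $u$ weighs at least $k$.
\item[Lowest Common Ancestor Queries:] $\LCA(u,v)$ asks for the deepest common ancestor of $u$ and $v$.
\item[Bottleneck Queries:] Vertices have integer weights, and $\BVQ(u,v)$ asks for a lightest (or, symmetrically, a heaviest) vertex on the path between $u$ and $v$.
\end{description}
Each vertex is stored in one memory word and is \emph{corrupted} once the adversary has modified that word. A query is \emph{resilient} if it answers correctly whenever the path between $u$ and $v$ contains no corrupted vertex. For level ancestor queries, $u$ here denotes the correct answer.

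Gual\`a, Leucci, and Ziccardi~\cite{GLZ21} introduced this problem and solved it with linear space and $O(\delta)$ worst-case time per operation. For weighted \LA queries they assume that $\delta$ is polylogarithmic.

\subsection{Our results}

We reprove the main theorem of~\cite{GLZ21}, on \LA queries, as Theorem~\ref{thm:main}, and its extensions to the other queries as Theorem~\ref{thm:other}. The model, the guarantee, and the bounds are unchanged. The only results we import are the fault-free data structures and the replication technique that~\cite{GLZ21} also imports.

Both constructions sample one vertex every $\delta$ levels and keep the samples in an auxiliary structure $Q$ that is small enough to be replicated. In~\cite{GLZ21} the samples are chosen by looking at which nearby ancestors have already been sampled. Corruptions can make the pattern irregular even on an uncorrupted path, and most of the proof is spent showing that it becomes regular again further down. This takes a two-phase insertion procedure with annotated flags, and five lemmas that include a five-case timing analysis and an induction. \LCA queries need a further annotated field and two more lemmas.

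We let the position of the samples be dictated by a depth counter that each vertex computes from that of its parent. Counters can be wrong, but along an uncorrupted path they are consecutive, so the pattern is regular from the start. The remaining task is to keep $Q$ small without losing a needed sample. A single upward walk with one comparison of counters per step achieves this, and Lemma~\ref{lem:key} is its whole correctness proof.

Several ingredients come from~\cite{GLZ21}: the replicated auxiliary structure, sampling by depth modulo $\delta$ (used there for static trees only), and paying for each sample with $\delta$ flags. Depth counters also appear there, to measure distances in \BVQ and \LCA queries, and our pointer $g_v$ is related to their field $\mathtt{cba}_v$. What we add is the use of counters to steer both the sampling and the flags, and a rule for inheriting $g_v$ that lets \LCA queries work with no extra machinery.

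\subsection{Related work}

\subparagraph{Non-resilient data structures.}
For static trees, linear space and constant query time are classical for \LCA~\cite{HT84} and \LA~\cite{BV94,D91,BF04}. Under leaf insertions, Dietz~\cite{D91} obtained constant amortized time for \LA. Constant worst-case time is due to Alstrup and Holm~\cite{AH00} for \LA and \BVQ, and to Cole and Hariharan~\cite{CH05} for \LCA.

\subparagraph{Resilient data structures.}
Linear-size resilient structures are known for dictionaries~\cite{FGI09,B07} and priority queues~\cite{JMM07}. A larger safe memory allows more. De Stefani and Silvestri~\cite{DS15} trade it for speed, and Christiano, Demaine, and Kishore~\cite{CDK11} lose no data at all by using $\Theta(\delta)$ safe words. We have only $O(1)$ safe words. In this setting we know of no proof of the results of~\cite{GLZ21} other than the original one.

\subsection{Structure of the paper}

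Section~\ref{sec:prelim} fixes the model and states the tools we use. Section~\ref{sec:warm} motivates the construction, and no proof depends on it. Section~\ref{sec:LA} proves the main theorem, and Section~\ref{sec:other} treats the remaining queries.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
The vertices of $T$ are named $0,1,\dots,n-1$ in order of insertion, so the root is $0$. We write $\pi[u:v]$ for the path between $u$ and $v$ in $T$, and a round bracket excludes the corresponding endpoint. A path is \emph{uncorrupted} if none of its vertices has been corrupted up to the end of the operation under consideration. To tell the two trees apart, the elements of the auxiliary tree $Q$ are called \emph{nodes}.

\subparagraph*{Faulty memory model.}
Words have $\Theta(\log n)$ bits. There are $O(1)$ \emph{safe} words, which hold the program, the arguments of the current operation, and its local variables. All other words are exposed to an adaptive adversary of unlimited power. It may overwrite one of them at any moment, including in the middle of an operation, at most $\delta\ge1$ times in total. The algorithm knows $\delta$ but is not told of the corruptions.

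Any RAM data structure can be made immune to corruptions by \emph{replication} (see~\cite{FGI09}). Each word is written in $2\delta+1$ copies and is read by a one-pass majority vote~\cite{BM91}, which needs $O(1)$ safe words. At most $\delta$ of the copies read are wrong, so the simulation is exact. Time and space grow by a factor $O(\delta)$. We apply replication to the following structures.

\begin{theorem}[\cite{AH00,CH05}]\label{thm:ram}
On a fault-free word RAM, a rooted tree of size $m$ can be maintained in $O(m)$ words so that leaf insertions and the following queries take $O(1)$ worst-case time: \LA, \BVQ with integer weights, and weighted \LA with polylogarithmic positive integer weights~\cite{AH00}, and \LCA~\cite{CH05}.
\end{theorem}

Theorem~\ref{thm:main} uses only the statement about unweighted \LA queries.

\section{Warming Up: \LA queries without corruptions}\label{sec:warm}

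Suppose that memory is reliable and that each vertex stores its depth. Whenever a vertex is inserted at a depth divisible by $\delta$, give its $\delta$-parent $a$ a node in $Q$, unless $a$ already has one. Attach this node below the node of the $\delta$-parent of $a$, if there is one. Then $Q$ has $O(n/\delta)$ nodes, and a query can cover all but $O(\delta)$ levels with one query on $Q$. This is essentially the static scheme of~\cite{GLZ21}.

Wrong depths do little harm to this scheme, since a query only needs their differences along its own path. The difficulty is space. The adversary can erase the pointer from $a$ to its node, so that one more insertion creates a duplicate. Repeating this yields $\delta$ nodes, hence $\Theta(\delta^2)$ words, for a tree with $O(\delta)$ vertices.

The remedy from~\cite{GLZ21} is to give each vertex a flag, and to create a node only after raising $\delta$ flags on a walk towards the root. This opens a second attack. A walk diverted by a corrupted pointer may enter an uncorrupted path, raise some flags there, and finish too early, which blocks the walk that should have created a node. We prevent this by allowing a flag to be raised only at the step prescribed by the depth stored next to it. A walk that raises a flag then has exactly the right number of steps left, wherever it came from.

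\section{\LA queries in dynamic trees}\label{sec:LA}

\subsection{Description of the Data Structure}

The auxiliary tree $Q$ starts as a single root. Its nodes are numbered $0,1,\dots$ in order of creation. Each node $c$ carries a vertex $\lab(c)$ of $T$, and $\lab(0)=0$. The operation $\AddLeaf_Q(c,y)$ creates and returns a child of $c$ with label $y$.

We store $Q$ in the replicated version $D_Q$ of the structure of Theorem~\ref{thm:ram}, together with the label, parent, and depth of each node. Thus $D_Q$ is always correct, takes $O(\delta)$ time per operation, and occupies $O(\delta|Q|)$ words. While $Q$ has only one node there is nothing to store, and $D_Q$ is set up by the first call to $\AddLeaf_Q$.

The vertices of $T$ are kept in an array of one-word records, without replication. The array and $D_Q$ can use the even and the odd addresses, respectively, and $n$ and $|Q|$ are kept in safe memory. The record of $v$ contains:
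\begin{itemize}
\item a parent pointer $p_v\in\{0,\dots,v\}$;
\item a depth counter $d_v\in\{0,\dots,v\}$;
\item a node $g_v$ of $Q$, at which queries from $v$ enter $Q$;
\item a node $q_v$ of $Q$, meant to be the node created for $v$, and initially $0$;
\item a bit $\flag_v$, initially $0$.
\end{itemize}
All fields of the root start at $0$. A field found outside its range is read as $0$. The algorithm writes only values that are in range, so this rule never affects an uncorrupted vertex.

We call $v$ a \emph{checkpoint} if $\delta$ divides $d_v$. The procedure $\climb(v,k)$ follows $k$ parent pointers from $v$ and returns the vertex it reaches.

\subsection{The \texttt{AddLeaf} operation}

Algorithm~\ref{alg:add} computes the counter and the entry node of the new vertex $x$ from those of its parent. If $x$ is a checkpoint, it also performs a \emph{walk} of at most $\delta$ \emph{steps}, which tries to create a node for the $\delta$-parent of $x$. Whether or not the walk succeeds, $x$ then looks for that node and adopts it as its entry node, provided that it is a child of the inherited one. Each step reads the record of $y$ into safe memory once and, unless it breaks, writes it back once.

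\begin{algorithm}[ht]
\caption{$\AddLeaf(u)$}\label{alg:add}
\small
$d\gets d_u+1$; \quad $g\gets g_u$\;
\If{$\delta$ divides $d$}{
  $y\gets u$\;
  \For(\tcp*[f]{the walk}){$i=1,\dots,\delta$}{
    \lIf{$d_y\neq d-i$ or $\flag_y=1$}{\Break}\label{ln:test}
    $\flag_y\gets1$\tcp*{raise the flag}
    \lIf{$i=\delta$}{$q_y\gets\AddLeaf_Q(g_y,y)$}\label{ln:create}
    $y\gets p_y$\;
  }
  $a\gets\climb(u,\delta-1)$; \quad $c\gets q_a$\;\label{ln:fetch}
  \lIf{$c$ is a child of $g$ in $Q$}{$g\gets c$}\label{ln:adopt}
}
Append a vertex $x$ with $(p_x,d_x,g_x,q_x,\flag_x)=(u,d,g,0,0)$ and \Return $x$\;
\end{algorithm}

The new counter is in range, as $d\le u+1\le x$. The fields $p_x$, $d_x$, and $g_x$ are never changed afterwards, so the following can be read off the code.

\begin{observation}\label{obs:inherit}
Let $x$ and its parent $u$ be uncorrupted. Then $p_x=u$ and $d_x=d_u+1$. Moreover, $g_x=g_u$, except that $g_x$ may be a child of $g_u$ if $x$ is a checkpoint.
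\end{observation}

\subsection{Analysis of the data structure}

The first lemma is the only place where we reason about the order of events.

\begin{lemma}\label{lem:key}
Let $x$ be a checkpoint with $\delta$-parent $a$, and let $\pi[x:a]$ be uncorrupted. Then $g_x$ is a child of $g_a$ in $Q$, and $\lab(g_x)=a$.
\end{lemma}
\begin{proof}
For $1\le i\le\delta$ let $y_i$ be the $i$-parent of $x$, so that $y_\delta=a$. By Observation~\ref{obs:inherit}, $d_{y_i}=d_x-i$. Hence none of $y_1,\dots,y_{\delta-1}$ is a checkpoint, and $g_{y_1}=g_a$.

The walk that inserts $x$ either raises the flag of $y_1$ or finds it raised. So we can consider the first time that any walk raises the flag of one of $y_1,\dots,y_\delta$, and this walk is that of $x$ or an earlier one. Say it raises the flag of $y_i$ in its step $i'$, and let $d$ be its counter. Line~\ref{ln:test} gives $d-i'=d_x-i$. Since $\delta$ divides both $d$ and $d_x$, and $1\le i,i'\le\delta$, we have $i'=i$ and $d=d_x$.

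The walk therefore continues through $y_{i+1},\dots,y_\delta$: their pointers and counters are intact, and their flags are still $0$. In step $\delta$ it raises $\flag_a$ and stores in $q_a$ a child of $g_a$ with label $a$. As $\flag_a$ stays raised, $q_a$ never changes again. The insertion of $x$ reads this node in line~\ref{ln:fetch}, and adopts it in line~\ref{ln:adopt} because at that point $g=g_{y_1}=g_a$.
\end{proof}

\begin{lemma}\label{lem:size}
We have $|Q|\le n/\delta+2$, and $|Q|=1$ as long as $n\le\delta$.
\end{lemma}
\begin{proof}
A walk creates at most one node, and only after raising a flag $\delta$ times. The algorithm never lowers a flag, so between two raisings of the same flag there is a corruption of its record. Hence there are at most $n+\delta$ raisings, and at most $(n+\delta)/\delta$ nodes besides the root. Finally, the insertion of $x$ starts a walk only if $\delta\le d\le x$.
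\end{proof}

We now describe how a path of $T$ appears in $Q$. Let $u$ be the $k$-parent of $v$, and put
\begin{equation}\label{eq:rj}
r=d_v\bmod\delta,\qquad j=\lfloor(k-r)/\delta\rfloor .
\end{equation}
For $0\le i\le j$ let $x_i$ be the $(r+i\delta)$-parent of $v$.

\begin{corollary}\label{cor:chain}
If $\pi[v:u]$ is uncorrupted then, for $1\le i\le j$, the $(i-1)$-parent $c_i$ of $g_v$ in $Q$ exists and has label $x_i$.
\end{corollary}
\begin{proof}
Let $j\ge1$. By Observation~\ref{obs:inherit}, the checkpoints on $\pi[v:u]$ are $x_0,\dots,x_j$, and $g_v=g_{x_0}$. By Lemma~\ref{lem:key}, $g_{x_{i-1}}$ has label $x_i$ and parent $g_{x_i}$ for $1\le i\le j$. Thus $c_i=g_{x_{i-1}}$.
\end{proof}

\begin{algorithm}[ht]
\caption{$\LA(v,k)$}\label{alg:query}
\small
$r\gets d_v\bmod\delta$; \quad $j\gets\lfloor(k-r)/\delta\rfloor$\;
\lIf{$j\le0$}{\Return $\climb(v,k)$}
$c\gets\LA_Q(g_v,j-1)$\tcp*{report an error if there is no such node}
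\Return $\climb(\lab(c),\,k-r-j\delta)$\;
\end{algorithm}

\begin{theorem}[{\cite[Theorem 6]{GLZ21}}]\label{thm:main}
On a Faulty-RAM with at most $\delta$ corruptions, a tree with $n$ vertices can be maintained in $O(n)$ words so that \AddLeaf and resilient \LA queries take $O(\delta)$ worst-case time.
\end{theorem}
\begin{proof}
Queries are answered by Algorithm~\ref{alg:query}. Suppose that the path from $v$ to its $k$-parent is uncorrupted. If $j\le0$, the algorithm simply follows this path. Otherwise Corollary~\ref{cor:chain} shows that $\lab(c)$ is the $(r+j\delta)$-parent of $v$, and the algorithm follows the rest of the path.

Whatever the memory contains, a query follows fewer than $2\delta$ pointers and an insertion follows at most $2\delta$. Each makes $O(1)$ calls to $D_Q$, so both take $O(\delta)$ time.

The records occupy $n$ words. By Lemma~\ref{lem:size}, $D_Q$ takes no space if $n\le\delta$, and $O(\delta(n/\delta+2))=O(n)$ words otherwise.
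\end{proof}

\section{Handling weighted \LA, \LCA, and \BVQ queries}\label{sec:other}

We now let $D_Q$ support all the queries of Theorem~\ref{thm:ram}, and we add the weight $\omega(v)$ to the record of $v$. For a path $P$, we write $\omega(P)$ for its total weight.

There is one addition to \AddLeaf. Just before line~\ref{ln:create} creates a node with label $y$, we \emph{scan} the $\delta$ vertices met by following $\delta-1$ parent pointers from $y$. The new node stores the sum of the weights read, and a lightest scanned vertex with its weight. The scan modifies no record and takes $O(\delta)$ time, so the analysis of Section~\ref{sec:LA} still applies. In the setting of Corollary~\ref{cor:chain}, the scan of $c_i$ starts at $x_i$ and follows $\pi[v:u]$. Since $\pi[x_j:u]$ has at most $\delta$ vertices, we get:
\begin{equation}\label{eq:scan}
\parbox{0.85\textwidth}{for $1\le i<j$ the scan of $c_i$ is exactly $\pi[x_i:x_{i+1})$, and if $j\ge1$ the scan of $c_j$ begins with $\pi[x_j:u]$.}
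\end{equation}

Below we assume that the path of the query is uncorrupted. To keep the time bound on other inputs, a query reports an error as soon as a climb exceeds its stated length or a requested node of $Q$ does not exist.

\subsection{Weighted \LA queries}

Let the weights lie in $\{1,\dots,W\}$, with $W$ and $\delta$ polylogarithmic in $n$. A weight outside this range is read as $1$. The weight of a node of $Q$ is the sum computed by its scan, and the root has weight $1$. These weights are positive and at most $\delta W$, as Theorem~\ref{thm:ram} requires.\footnote{To make them polylogarithmic in $|Q|$ as well, add a dummy leaf of weight $1$ to $Q$ after every $\delta$ insertions. Then $|Q|\ge n/\delta$, and the space is still $O(n)$.} Each node $c$ also stores the total weight $\sigma(c)$ of the path from $c$ to the root of $Q$.

Let $u$ be the answer to the weighted query $\LA(v,k)$. Define $j$, $x_i$, and $c_i$ for the path $\pi[v:u]$ as in Section~\ref{sec:LA}, using its number of edges in place of $k$ in~\eqref{eq:rj}. We first climb up to $r+\delta$ edges from $v$, adding up weights, and stop if the sum reaches $k$. If it does not, then $j\ge1$ and we know $K=k-\omega(\pi[v:x_1))>0$.

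By~\eqref{eq:scan}, the nodes $c_1,\dots,c_{j-1}$ have total weight $\omega(\pi[x_1:x_j))<K$, whereas $c_1,\dots,c_j$ have total weight at least $\omega(\pi[x_1:u])\ge K$. So the weighted query $\LA_Q(g_v,K)$ returns $c_j$. This gives us $x_j=\lab(c_j)$ and $\omega(\pi[v:x_j))=k-K+\sigma(g_v)-\sigma(c_j)$. We resume the climb at $x_j$ and reach $u$ within $\delta-1$ edges.

\subsection{\BVQ queries}

Here the weight of a node of $Q$ is the least weight found by its scan. After an \LCA query (Section~\ref{sec:lca}), the path splits into two vertical paths, so we may assume that $u$ is an ancestor of $v$. Their distance is $k=d_v-d_u$ by Observation~\ref{obs:inherit}, and we compute $r$ and $j$ by~\eqref{eq:rj}.

If $j\le1$, then $k<3\delta$ and we inspect the whole path. Otherwise we find $c_{j-1}$ and $c_j$ by unweighted \LA queries on $Q$. By~\eqref{eq:scan}, the node returned by $\BVQ_Q(c_1,c_{j-1})$ stores a lightest vertex of $\pi[x_1:x_j)$. We compare it with the fewer than $3\delta$ vertices of $\pi[v:x_1)$ and $\pi[x_j:u]$, which we reach by climbing from $v$ and from $\lab(c_j)$.

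\subsection{\LCA queries}\label{sec:lca}

Let $w$ be the lowest common ancestor of $u$ and $v$. Counters are consecutive on $\pi[u:w]$ and on $\pi[v:w]$, so $d_u-d_v$ is the true difference of depths. After one resilient \LA query from the deeper vertex, we may therefore assume that $u$ and $v$ are at the same distance $h$ from $w$. We compute $z=\LCA_Q(g_u,g_v)$, the distance $t$ from $g_u$ to $z$ in $Q$, and $k=\max\{t-1,0\}\cdot\delta$.

\begin{lemma}\label{lem:lca}
We have $0\le h-k<4\delta$.
\end{lemma}
\begin{proof}
The paths $\pi[u:w)$ and $\pi[v:w)$ carry the same $h$ consecutive counters. So they contain the same number $m$ of checkpoints, and $(m-1)\delta<h<(m+1)\delta$. If $m=0$, then $g_u=g_w=g_v$ and $k=0$, and we are done.

Otherwise, list the checkpoints of $\pi[u:w)$ from top to bottom as $a_1,\dots,a_m$. By Observation~\ref{obs:inherit}, $g_{a_1}$ is $g_w$ or a child of $g_w$, and $g_u=g_{a_m}$. By Lemma~\ref{lem:key}, for $i\ge2$ the node $g_{a_i}$ is a child of $g_{a_{i-1}}$ with label $a_{i-1}$. Hence $g_u$ is a descendant of $g_w$ at distance $m-1$ or $m$, and every ancestor of $g_u$ lying two or more levels below $g_w$ has its label in $\pi[u:w)$. The same holds for $g_v$ and $\pi[v:w)$.

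These two paths are disjoint, so $z$ is $g_w$ or a child of $g_w$. Thus $m-2\le t\le m$, and $(m-3)\delta\le k\le(m-1)\delta$. The claim follows from the bounds on $h$.
\end{proof}

We replace $u$ and $v$ by their $k$-parents, using two resilient \LA queries, and then climb from both in lockstep. By Lemma~\ref{lem:lca}, the two climbs first meet at $w$, after fewer than $4\delta$ edges.

Each query of this section follows $O(\delta)$ pointers and makes $O(1)$ calls to $D_Q$, and each node of $Q$ has gained only $O(1)$ words. This proves the remaining results of~\cite{GLZ21}.

\begin{theorem}\label{thm:other}
Within the bounds of Theorem~\ref{thm:main}, the data structure also answers resilient \LCA and \BVQ queries in $O(\delta)$ worst-case time. The same holds for resilient weighted \LA queries when $\delta$ and the weights are polylogarithmic in $n$.
\end{theorem}

\begin{thebibliography}{99}

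\bibitem{AH00}
S.~Alstrup and J.~Holm. Improved algorithms for finding level ancestors in dynamic trees. In \emph{Proc. ICALP}, LNCS 1853, pages 73--84, 2000.

\bibitem{BF04}
M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoretical Computer Science}, 321(1):5--12, 2004.

\bibitem{BV94}
O.~Berkman and U.~Vishkin. Finding level-ancestors in trees. \emph{Journal of Computer and System Sciences}, 48(2):214--230, 1994.

\bibitem{BM91}
R.~S. Boyer and J~S. Moore. MJRTY: A fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages 105--117, 1991.

\bibitem{B07}
G.~S. Brodal, R.~Fagerberg, I.~Finocchi, F.~Grandoni, G.~F. Italiano, A.~G. J{\o}rgensen, G.~Moruz, and T.~M{\o}lhave. Optimal resilient dynamic dictionaries. In \emph{Proc. ESA}, 2007.

\bibitem{CDK11}
P.~Christiano, E.~D. Demaine, and S.~Kishore. Lossless fault-tolerant data structures with additive overhead. In \emph{Proc. WADS}, pages 243--254, 2011.

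\bibitem{CH05}
R.~Cole and R.~Hariharan. Dynamic LCA queries on trees. \emph{SIAM Journal on Computing}, 34(4):894--923, 2005.

\bibitem{DS15}
L.~De Stefani and F.~Silvestri. Exploiting non-constant safe memory in resilient algorithms and data structures. \emph{Theoretical Computer Science}, 2015. arXiv:1305.3828.

\bibitem{D91}
P.~F. Dietz. Finding level-ancestors in dynamic trees. In \emph{Proc. WADS}, LNCS 519, pages 32--40, 1991.

\bibitem{FGI09}
I.~Finocchi, F.~Grandoni, and G.~F. Italiano. Resilient dictionaries. \emph{ACM Transactions on Algorithms}, 6(1), 2009.

\bibitem{FI04}
I.~Finocchi and G.~F. Italiano. Sorting and searching in the presence of memory faults (without redundancy). In \emph{Proc. STOC}, pages 101--110, 2004.

\bibitem{GLZ21}
L.~Gual\`a, S.~Leucci, and I.~Ziccardi. Resilient level ancestor, bottleneck, and lowest common ancestor queries in dynamic trees. In \emph{Proc. ISAAC}, LIPIcs 212, pages 66:1--66:17, 2021. We refer to the full version, arXiv:2109.09588.

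\bibitem{HT84}
D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem{JMM07}
A.~G. J{\o}rgensen, G.~Moruz, and T.~M{\o}lhave. Priority queues resilient to memory faults. In \emph{Proc. WADS}, 2007.

\end{thebibliography}
\end{document}
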